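\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\IP}{(\mathbf I-\mathbf P)}
\newcommand{\sm}{\sqrt{\mu}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ls}{\lesssim}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\step}[1]{\par\medskip\noindent #1\par\noindent}

\begin{document}

\title{Inertial Filtration Law from the Boltzmann Equation in Periodic Porous Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hard-sphere gas with mean free path $\kappa\e$ fills a three-dimensional periodic medium with pores of size $\e$ and diffusely reflecting walls. We let $\e$ and $\kappa$ vanish together, down to the critical scaling $\kappa\sim\e^{1/2}$, where the Reynolds number of a pore stays positive. For smooth positive density profiles of any amplitude, prepared data, and pore Reynolds number below a constant, we construct global solutions and derive a filtration law of Forchheimer type. Its flux is given by a steady Navier--Stokes cell problem. Darcy's law is recovered for $\e^{1/2}\ll\kappa\ll1$, and we show that it can fail at the critical scaling. The proof uses the $L^{2m}$--$L^\infty$ framework to build a norm in which the nonlinear kinetic cell problem is solved uniformly in $\kappa$.
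\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem Presentation}

Let $\omega\subset\R^3$ be a connected, $\Z^3$-periodic open set with smooth non-empty boundary, and let $Y=\omega/\Z^3$. For $\e^{-1}\in\mathbb N$, the gas occupies $\Omega_\e=(\e\omega)/\Z^3\subset\T^3$. Its mean free path is $\kappa\e$ with $0<\kappa\le1$. A density gradient of order one drives a flow whose Mach number and pore Reynolds number are of size
\begin{equation}
\sigma=\frac{\e}{\kappa},\qquad \eta=\frac{\e}{\kappa^2}.
\end{equation}
On the time scale of filtration, the distribution $F(t,x,v)$, $v\in\R^3$, solves
\begin{equation}\label{BE}
\left\{\begin{array}{ll}
\sigma\partial_tF+v\cdot\nabla_xF=\dfrac1{\kappa\e}Q(F,F)&\text{in }\R_+\times\Omega_\e\times\R^3,\\[2mm]
F=\sqrt{2\pi}\,\mu(v)\displaystyle\int_{v_*\cdot n>0}F(t,x,v_*)\,v_*\cdot n\,dv_*&\text{for }x\in\partial\Omega_\e,\ v\cdot n<0,\\[3mm]
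F|_{t=0}=F_\ini.
\end{array}\right.
\end{equation}
Here $n$ is the normal pointing out of the gas, $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, and
\[
Q(F,G)=Q_+-Q_-=\int_{\R^3}\int_{\mathbb S^2}|(v-v_*)\cdot e|\,\big(F(v_*')G(v')-F(v_*)G(v)\big)\,de\,dv_*,
\]
with $v'=v-((v-v_*)\cdot e)e$ and $v_*'=v_*+((v-v_*)\cdot e)e$. Our aim is to find the limit $\e\to0$ when $\eta$ does not tend to zero.

\subsection{Linearization}

Define
\[
\Gamma(f,g)=\frac{Q(\sm f,\sm g)+Q(\sm g,\sm f)}{2\sm},\qquad Lf=-2\Gamma(\sm,f),\qquad
P_\gamma f=\sqrt{2\pi\mu}\int_{v_*\cdot n>0}f\sm\,v_*\cdot n\,dv_* .
\]
We write $\gamma_\pm$ for the parts of the phase boundary where $\pm v\cdot n>0$. We fix $0<\beta<\frac14$ and set $w=e^{\beta|v|^2}$ and $\|f\|_\infty=\operatorname{ess\,sup}w|f|$.

We look for $F$ near $\rho(t,x)\mu+\sigma\sm\,G(x/\e,v)$. For a density $\rho>0$ and a gradient $\xi\in\R^3$, the profile $G=G_{\kappa,\eta}(\rho,\xi)$ solves the kinetic cell problem
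\begin{equation}\label{cell}
\kappa v\cdot\nabla_yG+\rho LG=\kappa\eta\,\Gamma(G,G)-\kappa^2\xi\cdot v\sm\ \text{ in }Y\times\R^3,\qquad G|_{\gamma_-}=P_\gamma G,\qquad \iint G\sm=0 .
\end{equation}
Its fluid counterpart is
\begin{equation}\label{NS}
\eta\rho\,u\cdot\nabla_yu-\gamma_1\Delta_yu+\nabla_y\Pi=-\xi,\quad \dv_yu=0\ \text{ in }Y,\qquad u=0\ \text{ on }\partial Y,
\end{equation}
where $\gamma_1>0$ is the viscosity defined in \eqref{visc}. We put $G_{0,\eta}=\rho\,u\cdot v\sm$. Theorem \ref{T:cell} selects the solutions of both problems for small $\eta|\xi|$. For $0\le\kappa\le1$, the filtration equation is
\begin{equation}\label{filt}
|Y|\,\partial_t\rho+\dv_xJ_{\kappa,\eta}(\rho,\nabla_x\rho)=0\ \text{ in }\R_+\times\T^3,\qquad\rho|_{t=0}=\rho_\ini,\qquad J_{\kappa,\eta}=\iint_{Y\times\R^3}vG_{\kappa,\eta}\sm .
\end{equation}
For $\kappa=\eta=0$ this is Darcy's law $J_{0,0}=-\gamma_1^{-1}\rho\,\mathsf k\,\xi$, with $\mathsf k$ the Stokes permeability of $Y$, and \eqref{filt} is the porous medium equation. For $\eta>0$ the flux $J_{0,\eta}=\rho\int_Yu$ is in general nonlinear in $\xi$.

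\subsection{Background and Methods}

\subsubsection{Darcy's Law}

Darcy's law was derived from the Stokes system by Tartar \cite{SP} and, for connected solids, by Allaire \cite{Al}. Masmoudi \cite{Ma} obtained the porous medium equation from the compressible Navier--Stokes system; see also \cite{GBNN}. H\"ofer, Ne\v casov\'a and Oschmann \cite{HNO} proved a quantitative version for Mach number $\e^{\alpha/2}$ and adiabatic exponent at least $2$. They need $\alpha>\alpha_0$, where $\alpha_0>1$ depends on the adiabatic exponent. They point out that $\alpha=1$ is a threshold, at which the Stokes cell problem is no longer correct even formally. In our notation $\eta=\e^{\alpha-1}$ and $\kappa=\e^{1-\alpha/2}$.

\subsubsection{Inertial Regime}

At this threshold, formal expansions lead to the cell problem \eqref{NS}; see \cite{SP}, and \cite{MA} for the resulting corrections to Darcy's law. Maru\v si\'c-Paloka and Mikeli\'c \cite{MM} justified the nonlinear law for stationary incompressible flow with small forcing. We know of no derivation at the threshold for a gas with density variations of order one, even starting from a fluid model.

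\subsubsection{Kinetic Models}

Charrier and Dubroca \cite{CD} homogenized the Boltzmann equation formally and obtained diffusion equations whose coefficients come from linear kinetic cell problems. Rigorous results for linear models include \cite{BDG} and \cite{BCG}. The inertial regime is of a different nature. The cell problem is nonlinear, and it undergoes a hydrodynamic limit inside each of the $\e^{-3}$ pores while the medium is being homogenized.

\subsubsection{Methods}

The proof has three ingredients.
\begin{itemize}
\item \textbf{Uniform Cell Estimates.} We start from the $L^{2m}$--$L^\infty$ framework used by Wu \cite{Wu} for the steady hydrodynamic limit in planar convex domains; see also \cite{GW}. One tests the equation against solutions of elliptic problems whose data are powers of the moments, interpolates, and closes with a double Duhamel argument. In three dimensions this stops at $m=3$ and loses a factor $\kappa^{-1/2}$ \cite{EGKM2,WO}. At the critical scaling no loss is affordable. We therefore measure a function by its $L^2$ distance to smooth functions, weighted by $\kappa^{-1/2}$. In the resulting norm the solution operator, the collision term and differentiation in $\rho$ are all bounded uniformly in $\kappa$.
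\item \textbf{Expansion in the Mach Number.} We keep $\eta$ as a frozen parameter and expand only in $\sigma\le(\eta\e)^{1/2}$. Inertia then enters at leading order. The high-order expansion with a remainder follows Caflisch \cite{Ca}.
\item \textbf{Remainder Estimates.} We use a modified energy in the spirit of \cite{EGKM1,BCMT}. Its dissipation controls everything except a density that is constant on each cell. This density sees only the microscopic part of the background flow, which is smaller by a factor $\kappa$. The gain is what gives stability for $\eta\le\eta_0$ and for all time.
\end{itemize}

\subsection{Main Theorem}

Fix a positive $\rho_\ini\in C^\infty(\T^3)$. Functions of $(x,y)$ are evaluated at $y=x/\e$, as explained in Section \ref{S:two}.

\begin{theorem}\label{T1}
There are $\eta_0\in(0,1]$, $\e_0>0$ and $C>0$, depending only on $\omega,\beta,\rho_\ini$, with the following properties. For $0\le\kappa\le1$ and $0\le\eta\le\eta_0$, the equation \eqref{filt} has a global smooth solution $\rho_{\kappa,\eta}$. Let
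\[
\e\le\e_0,\qquad(\e/\eta_0)^{1/2}\le\kappa\le1,\qquad\eta=\e/\kappa^2,\qquad\rho=\rho_{\kappa,\eta},
\]
and let $F^a(0)=\rho_\ini\mu+O(\sigma)$ be the prepared datum given by \eqref{Fa}. The set of $F_\ini\ge0$ with
\begin{equation}\label{data}
\big\|\mu^{-1/2}(F_\ini-F^a(0))\big\|_\infty\le\e^5
\end{equation}
is not empty. For each such datum, \eqref{BE} has a global solution $F\ge0$, and for all $t\ge0$,
\begin{equation}\label{main}
\big\|\mu^{-1/2}(F-\rho\mu)\big\|_\infty+\Big\|\frac1\sigma\int vF\,dv-\int v\,G_{\kappa,\eta}(\rho,\nabla_x\rho)\sm\,dv\Big\|_{L^\infty(\Omega_\e)}\le C\sigma .
\end{equation}
The solution is unique among those with $\sup_t\|\mu^{-1/2}(F-\rho\mu)\|_\infty\le1/C$.
\end{theorem}

\begin{theorem}\label{T2}
Let $F$ be as in Theorem \ref{T1} and let $\eta'\in[0,\eta_0]$. Put $\rho'=\rho_{0,\eta'}$, and let $u'(t,x,y)$ solve \eqref{NS} with parameters $(\eta',\rho',\nabla_x\rho')$. For every $0<\delta<1$ and all $t\ge0$,
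\[
\big\|\mu^{-1/2}(F-\rho'\mu)\big\|_\infty+\Big\|\frac1\sigma\int vF\,dv-\rho'u'\Big(t,x,\frac x\e\Big)\Big\|_{L^2(\Omega_\e)}\le C(\delta)\big(\kappa^{1/2}+|\eta-\eta'|\big)^{1-\delta}.
\]
\end{theorem}

Taking $\kappa=(\e/\eta')^{1/2}$ with $\eta'>0$ fixed, we obtain the inertial filtration law with error $O(\e^{(1-\delta)/4})$. Taking $\eta'=0$, we obtain Darcy's law whenever $\e^{1/2}\ll\kappa\ll1$. The next theorem shows that the two laws differ, so the exponent $\frac12$ is sharp for Darcy's law.

\begin{theorem}\label{T3}
Let $\omega=\{y:(y_1,y_2)\notin O+\Z^2\}$, where $O\subset(0,1)^2$ is the closed region bounded by a smooth simple closed curve. If $\eta>0$, $(\xi_1,\xi_2)\ne0$ and $\eta|\xi|$ is small as in Theorem \ref{T:cell}, then
\[
0\le-\xi\cdot J_{0,\eta}(\rho,\xi)<-\xi\cdot J_{0,0}(\rho,\xi).
\]
\end{theorem}

\begin{remark}
In the notation above, the theorems cover all exponents $1<\alpha\le2$, and the endpoint $\alpha=1$ with $\eta\le\eta_0$. The amplitude of $\rho_\ini$ is arbitrary, and the solid need not be convex or disconnected. We do not treat initial layers or large pore Reynolds numbers. The law $J_{0,\eta}$ is the one defined by \eqref{NS}; we do not claim that it has Forchheimer's empirical quadratic form.
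\end{remark}

From now on $\mathcal I=[\frac12\min\rho_\ini,2\max\rho_\ini]$. The constants $C,c_0,\lambda>0$, and those hidden in $\ls$, may change from line to line. They do not depend on $\e,\kappa,\eta$ or $t$ unless we say so.

Section 2 collects known estimates and Section 3 derives the hierarchy. Section 4 contains the linear estimates in the perforated domain. The cell problem is solved in Section 5, the expansion is estimated in Section 6, and the three theorems are proved in Section 7.

\section{Preliminaries}

\subsection{Linearized Boltzmann Operator}

Write $L=\nu-K$ and $K=K_2-K_1$, where $K_2f=\mu^{-1/2}(Q_+(\mu,\sm f)+Q_+(\sm f,\mu))$. In the velocity variable, $\langle\cdot,\cdot\rangle$ and $|\cdot|_2$ are the $L^2$ product and norm, $|f|_\nu=|\nu^{1/2}f|_2$, and $|f|_\infty=\operatorname{ess\,sup}w|f|$ is the norm of $L^\infty_w$. Thus $|f|_\nu\ls|f|_\infty$. The norms $\|\cdot\|_2$, $\|\cdot\|_\nu$ include the space variable, and $\|S\|_*=\|S/\nu\|_\nu$. The orthogonal projection on $\ker L$ is
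\[
\PP f=\Big(a+b\cdot v+c\,\frac{|v|^2-3}2\Big)\sm,\qquad\text{and we set}\quad p=a+c .
\]

\begin{lemma}\label{L:coll}
The operator $L$ is self-adjoint, $\nu\simeq1+|v|$, $\PP\Gamma=0$, and
\begin{gather}
\langle Lf,f\rangle\ge c_0|\IP f|_\nu^2,\qquad|K_if|_2\ls|f|_2,\label{gap}\\
|K_if(v)|\ls|f|_2,\qquad w(v)|K_if(v)|\ls(1+|v|)^{-1}|f|_\infty,\label{K}\\
|\Gamma(f,g)/\nu|_\infty\ls|f|_\infty|g|_\infty,\qquad|\Gamma(f,g)/\nu|_\nu\ls|f|_\nu|g|_\nu .\label{Gam}
\end{gather}
The bounds \eqref{Gam} also hold for the gain part alone. If $U\in\ker L$, then $\Gamma(U,U)=\frac12L(U^2/\sm)$. If $\PP S=0$, then $|L^{-1}S|_\infty\ls|S/\nu|_\infty$.
\end{lemma}

\begin{proof}
For all but the last claim see \cite[Chapter 3]{Gl}, \cite[Lemma 3]{Guo}, \cite{GPS} and \cite{BGL}. The first bound in \eqref{K} expresses the square integrability of Grad's kernel. For the last claim, $g=L^{-1}S$ satisfies $|g|_2\ls|S/\nu|_\infty$ and
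\[
g-\nu^{-1}\mathbf 1_{|v|>M}Kg=\nu^{-1}S+\nu^{-1}\mathbf 1_{|v|\le M}Kg .
\]
The right side is bounded in $L^\infty_w$ by \eqref{K}. For large $M$, the operator $\nu^{-1}\mathbf 1_{|v|>M}K$ has norm at most $\frac12$ on both $L^2$ and $L^\infty_w$, so a Neumann series applies.
\end{proof}

The functions $A=(v\otimes v-\frac13|v|^2\mathrm{Id})\sm$ and $B=\frac12(|v|^2-5)v\sm$ are orthogonal to $\ker L$. Let $\hat A=L^{-1}A$ and $\hat B=L^{-1}B$. By isotropy and parity, $\langle A,\hat B\rangle=0$ and
\begin{equation}\label{visc}
\langle A_{ij},\hat A_{kl}\rangle=\gamma_1\big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}\big),\qquad\langle B_i,\hat B_j\rangle=\gamma_2\delta_{ij},\qquad\gamma_1,\gamma_2>0 .
\end{equation}
Put $\mathcal A=-\Delta-\frac13\nabla\dv$. Gaussian integration gives, for any vector field $\varphi(y)$,
\begin{equation}\label{mom}
\langle v_jB_i,\PP f\rangle=\tfrac52c\,\delta_{ij},\qquad\sum_{i,j,k}\langle v_kA_{ij},\PP f\rangle\partial_{jk}\varphi_i=-b\cdot\mathcal A\varphi,\qquad\langle v\otimes v\sm,f\rangle=p\,\mathrm{Id}+\langle A,f\rangle .
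\end{equation}

\subsection{Formulation and Estimates}

Let $D=\omega/N\Z^3$ with $N\ge1$. It is the union, up to a null set, of the cells $C_l=\omega\cap(l+(0,1)^3)$. We write $\|\cdot\|_{-1}$ for the norm dual to $\|\nabla\cdot\|_2$ on $H^1_0(D)$.

\begin{lemma}\label{L:geo}
The following hold with constants independent of $N$.
\begin{enumerate}
\item The trace maps $H^1(D)$ to $L^2(\partial D)$. The Dirichlet inverses $\Lambda=(-\Delta)^{-1}$ and $\mathcal A^{-1}$ map $H^{-1}(D)$ to $H^1_0(D)$ and $L^2(D)$ to $H^2(D)$.
\item There is a bounded domain $\omega_0$ with $C_0\subset\omega_0\subset\omega$ such that, for $1<q<\infty$, each $g\in L^q(\omega_0)$ of mean zero equals $\dv\varphi$ for some $\varphi\in W^{1,q}_0(\omega_0)$ with $\|\varphi\|_{W^{1,q}}\le C(q)\|g\|_{L^q}$. The same is true on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every unit cube contains the same piece of solid, so the Poincar\'e inequality on $H^1_0(D)$ is uniform. Then (1) follows by summing local trace and $H^2$ estimates. For (2), cover $\overline{C_0}$ by finitely many open sets that meet $\omega$ in Lipschitz domains, and join these domains by chains of balls in $\omega$. Bogovskii's theorem \cite[Theorem III.3.1]{Ga} applies to the union $\omega_0$. The claim on $Y$ follows by periodization.
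\end{proof}

On the fixed domain $Y$ we also use the $W^{2,q}$ and Schauder estimates for the Laplace, Lam\'e and Stokes operators \cite{ADN,Ga}.

Let $\rho(s,y)$ be measurable with values in $\mathcal I$. Our basic linear problem is
\begin{equation}\label{lin}
\partial_sf+v\cdot\nabla_yf+\frac\rho\kappa Lf=\frac1\kappa\Sigma\ \text{ in }D\times\R^3,\qquad f|_{\gamma_-}=P_\gamma f+h .
\end{equation}
By a solution we always mean one for which $f$ and $\nu^{-1}(\partial_s+v\cdot\nabla_y)f$ are bounded in $\|\cdot\|_\infty$. Such an $f$ is absolutely continuous along almost every characteristic. Its traces are bounded by $\|f\|_\infty$, and Green's identity holds (see \cite{EGKM1}). On the boundary we write
\[
f=z\sm+f^\gamma,\qquad z\sm=P_\gamma f,
\]
so that $f^\gamma=h$ on $\gamma_-$. The norm $\|f^\gamma\|_{\gamma,r}$ is the $L^r(\partial D)$ norm of $(\int|f^\gamma|^2|v\cdot n|\,dv)^{1/2}$.

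\begin{lemma}\label{L:weak}
Let $f$ solve \eqref{lin}, let $\Psi(v)$ be a polynomial times $\sm$, and let $\chi\in H^1(D)$. If $\Psi$ is even, or $\Psi=B_i$, or $\chi\in H^1_0(D)$, then
\begin{equation}\label{weak}
\big(\partial_s\langle\Psi,f\rangle,\chi\big)=\int_D\langle v\Psi,f\rangle\cdot\nabla\chi-\int_{\partial D}\langle(v\cdot n)\Psi,f^\gamma\rangle\chi+\frac1\kappa\int_D\langle\Psi,\Sigma-\rho Lf\rangle\chi .
\end{equation}
\end{lemma}

\begin{proof}
Apply Green's identity with $\chi\Psi$. The boundary term $\int_{\partial D}z\chi\langle(v\cdot n)\Psi,\sm\rangle$ vanishes in each of the three cases.
\end{proof}

\section{Asymptotic Analysis}

\subsection{Two-Scale Expansion}

Insert $F=\rho(t,x)\mu+\sigma\sm\,g(t,x,x/\e,v)$ in \eqref{BE}, with $g$ periodic in $y$. Since $\e=\kappa\sigma$ and $\sigma=\kappa\eta$, it suffices to solve
\begin{equation}\label{two}
\kappa v\cdot\nabla_yg+\rho Lg-\kappa\eta\Gamma(g,g)+\kappa^2\Big(v\cdot\nabla_x\rho\,\sm+\sigma\big(v\cdot\nabla_xg+\partial_t\rho\,\sm\big)+\sigma^2\partial_tg\Big)=0,
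\end{equation}
with $g|_{\gamma_-}=P_\gamma g$ and $\iint_{Y\times\R^3}g\sm=0$. We treat $\kappa,\eta,\sigma$ as independent parameters and expand $\rho\sim\sum\sigma^k\rho_k$ and $g\sim\sum\sigma^kg_k$. The leading order is \eqref{cell}, so $g_0=G_{\kappa,\eta}(\rho_0,\nabla\rho_0)$. For $k\ge1$ we find
\begin{equation}\label{hier}
\kappa v\cdot\nabla_yg_k+\rho_0Lg_k-2\kappa\eta\Gamma(g_0,g_k)=-\rho_kLg_0-\kappa^2v\cdot\nabla\rho_k\sm+\kappa S_{1,k}+\kappa^2S_{2,k},
\end{equation}
where $g_{-1}=0$ and
\[
S_{1,k}=\sum_{i=1}^{k-1}\Big(\eta\Gamma(g_i,g_{k-i})-\rho_i\kappa^{-1}Lg_{k-i}\Big),\qquad S_{2,k}=-v\cdot\nabla_xg_{k-1}-\partial_t\rho_{k-1}\sm-\partial_tg_{k-2}.
\]

\subsection{Matching Procedure}

Let $j[g]=\iint_{Y\times\R^3}vg\sm$. The walls conserve mass, so \eqref{hier} can be solved only if $\iint S_{2,k}\sm=0$, that is,
\begin{equation}\label{solv}
|Y|\,\partial_t\rho_{k-1}+\dv_xj[g_{k-1}]=0 .
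\end{equation}

\step{Step 1: Construction of $\rho_0$ and $g_0$.}
For $k=1$, \eqref{solv} is \eqref{filt}. We take $\rho_0=\rho_{\kappa,\eta}$.

\step{Step 2: Construction of $\rho_k$ and $g_k$.}
Let $\hat g_k$ solve \eqref{hier} without the two terms containing $\rho_k$. Differentiating \eqref{cell} in $\rho$ and $\xi$ shows that
\begin{equation}\label{gk}
g_k=\rho_k\,\partial_\rho G+\nabla\rho_k\cdot\partial_\xi G+\hat g_k
\end{equation}
solves \eqref{hier}. The next condition \eqref{solv} then becomes
\begin{equation}\label{rk}
|Y|\,\partial_t\rho_k+\dv_x\big(\partial_\xi J\,\nabla\rho_k+\partial_\rho J\,\rho_k+j[\hat g_k]\big)=0,\qquad\rho_k|_{t=0}=0 .
\end{equation}
Here $G=G_{\kappa,\eta}$ and $J=J_{\kappa,\eta}$ are evaluated at $(\rho_0,\nabla\rho_0)$. We stop at order twelve and set
\begin{equation}\label{Fa}
\rho^a=\sum_{k=0}^{12}\sigma^k\rho_k,\qquad g^a=\sum_{k=0}^{12}\sigma^kg_k,\qquad F^a=\rho^a(t,x)\mu+\sigma\sm\,g^a\Big(t,x,\frac x\e,v\Big).
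\end{equation}
Sections 5 and 6 justify this construction.

\section{Remainder Estimates}

The constants in this section do not depend on $N$, on $\kappa\in(0,1]$, or on the time interval.

\subsection{$L^2$ Estimates}

Given $f$, let $\bar a(s,y)$ be the function whose value on $C_l$ is the mean $\bar a_l$ of $p$ over $l+\omega_0$. Then $\|\bar a\|_2\ls\|f\|_2$ and $\sup|\bar a|\ls\|f\|_\infty$.

\begin{theorem}\label{T:L2}
Let $f$ solve \eqref{lin} with $h=0$. There is an absolutely continuous function $\mathcal H(s)$, with $\frac12\|f\|_2^2\le\mathcal H\le2\|f\|_2^2$, such that
\[
\frac{d\mathcal H}{ds}+c_0\kappa\|f-\bar a\sm\|_\nu^2\le\frac C\kappa\Big(\|\Sigma\|_*^2+\|\PP\Sigma\|_2\|f\|_2\Big).
\]
\end{theorem}

\begin{proof}
Put $\mathcal Y=\kappa^{-1}\|\IP f\|_\nu+\|f^\gamma\|_{\gamma,2}+\kappa^{-1}\|\Sigma\|_*$.

\step{Step 1: Energy Estimate.}
The operator $P_\gamma$ is an orthogonal projection on $L^2(\gamma_+,|v\cdot n|)$. Green's identity and \eqref{gap} therefore give
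\begin{equation}\label{en}
\frac d{ds}\|f\|_2^2+\frac{c_0}\kappa\|\IP f\|_\nu^2+\|f^\gamma\|_{\gamma,2}^2\le\frac C\kappa\Big(\|\Sigma\|_*^2+\|\PP\Sigma\|_2\|f\|_2\Big).
\end{equation}

\step{Step 2: Estimates of $b$, $c$ and $\nabla p$.}
In \eqref{weak}, everything on the right except $\int\langle v\Psi,\PP f\rangle\cdot\nabla\chi$ is $O(\mathcal Y\|\chi\|_{H^1})$. For even $\Psi$ this term involves only $b$. Taking also $\Psi=v_i\sm$ with $\chi\in H^1_0$, we get
\begin{equation}\label{dt}
\|\partial_sp\|_{(H^1)^*}+\|\partial_sc\|_{(H^1)^*}\ls\|b\|_2+\mathcal Y,\qquad\|\partial_sb+\nabla p\|_{-1}\ls\mathcal Y .
\end{equation}
Define
\[
\mathcal G_1=\int_D\langle B,f\rangle\cdot\nabla\Lambda c,\qquad\mathcal G_2=\int_D\langle A,f\rangle:\nabla\mathcal A^{-1}b,\qquad\mathcal G_3=-\int_Dp\,\dv\Lambda b .
\]
By Lemma \ref{L:geo}, $|\mathcal G_i|\ls\|f\|_2^2$. In each $\mathcal G_i$ the first factor is bounded in $L^2$ and Lipschitz in $s$ with values in $(H^1)^*$. The second is bounded in $H^1$ and Lipschitz with values in $L^2$. So the product rule applies. The moments $\langle A,f\rangle$ and $\langle B,f\rangle$ depend only on $\IP f$. Hence \eqref{weak}, \eqref{mom} and \eqref{dt} give
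\begin{align*}
\mathcal G_1'&\le-\tfrac52\|c\|_2^2+C\mathcal Y\big(\|c\|_2+\|b\|_2+\mathcal Y\big),\\
\mathcal G_2'&\le-\|b\|_2^2+C\mathcal Y\big(\|b\|_2+\|\nabla p\|_{-1}+\mathcal Y\big),\\
\mathcal G_3'&=(\nabla p,\Lambda\partial_sb)-(\partial_sp,\dv\Lambda b)\le-\|\nabla p\|_{-1}^2+C\mathcal Y\|\nabla p\|_{-1}+C\|b\|_2\big(\|b\|_2+\mathcal Y\big).
\end{align*}
For a small fixed $\delta$, the sum $\mathcal G=\mathcal G_1+\mathcal G_2+\delta\mathcal G_3$ thus satisfies
\begin{equation}\label{G}
\mathcal G'+c_0\big(\|b\|_2^2+\|c\|_2^2+\|\nabla p\|_{-1}^2\big)\le C\mathcal Y^2 .
\end{equation}

\step{Step 3: Estimate of $a-\bar a$.}
Choose $\varphi_l\in H^1_0(l+\omega_0)$ with $\dv\varphi_l=p-\bar a_l$ as in Lemma \ref{L:geo}, periodically in $l$, and let $\varphi=\sum\varphi_l\in H^1_0(D)$. The sets $l+\omega_0$ have bounded overlap. Summing over one period,
\[
\sum_l\|p-\bar a_l\|^2_{L^2(l+\omega_0)}=\int_Dp\,\dv\varphi\ls\|\nabla p\|_{-1}\Big(\sum_l\|p-\bar a_l\|^2_{L^2(l+\omega_0)}\Big)^{1/2}.
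\]
So $\|p-\bar a\|_2\ls\|\nabla p\|_{-1}$. Since $a=p-c$, we obtain
\[
\|f-\bar a\sm\|_\nu\ls\|b\|_2+\|c\|_2+\|\nabla p\|_{-1}+\|\IP f\|_\nu .
\]

\step{Step 4: Synthesis.}
Take $\mathcal H=\|f\|_2^2+\delta'\kappa\mathcal G$ with $\delta'$ small, and add $\delta'\kappa$ times \eqref{G} to \eqref{en}. The terms of $\delta'\kappa\mathcal Y^2$ that contain $f$ are absorbed by the left side of \eqref{en}.
\end{proof}

\subsection{$L^\infty$ Estimates}

The next result is a version of Guo's $L^2$--$L^\infty$ estimate \cite{Guo}. We include a proof because the domain is periodic and the constants must be uniform. Periodic functions are viewed as functions on $\omega$, and $\mathbb B(y,r)$ denotes a ball.

\begin{theorem}\label{T:Linf}
Let $f$ solve \eqref{lin} for $0<s<T$, with $L$ replaced by $\nu-\vartheta K$ for some $\vartheta\in[0,1]$. Then, with suprema taken over all times,
\[
\|f\|_\infty\ls\|f(0)\|_\infty+\|\Sigma/\nu\|_\infty+\|h\|_\infty+\kappa^{-3/2}\sup_{s,y}\|f(s)\|_{L^2((\mathbb B(y,\kappa)\cap\omega)\times\R^3)} .
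\]
For stationary solutions the term $\|f(0)\|_\infty$ is absent.
\end{theorem}

\begin{proof}
Dilate $s$ and $y$ by $1/\kappa$. This reduces the claim to $\kappa=1$, in a domain with interior balls of a radius $r_0$ independent of $\kappa$. Let $\mathcal M$ be the sum of the first three terms on the right, and let $\mathcal L$ be the last one. Extend $f$ by zero to the solid.

\step{Step 1: Mild Formulation.}
Let $t_b(y,v)\in[0,\infty]$ be the backward exit time, and put $\Phi(\tau)=\nu(v)\int_0^\tau\rho(s-\tau',y-\tau'v)\,d\tau'\ge c_0\nu\tau$. Define
\[
\mathcal Tg=\int_0^{\min(t_b,s)}e^{-\Phi(\tau)}g(s-\tau,y-\tau v,v)\,d\tau .
\]
In the stationary case put $s=\infty$ in the upper limit. With $f_K=\mathcal T(\vartheta\rho Kf)$ we have
\begin{equation}\label{mild}
f=f_K+\mathbf 1_{t_b<s}\,e^{-\Phi(t_b)}z(s-t_b,y-t_bv)\sm+O(\mathcal M/w),\qquad w|f_K|\ls\|Kf\|_\infty\ls\|f\|_\infty .
\end{equation}

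\step{Step 2: Estimate of Velocity Averages.}
Let $\Theta=\sup_{s,y}\int w^{-1}|f_K|\,dv$, with $y$ in the closed domain. By \eqref{K},
\[
\int w^{-1}|f_K|\,dv\ls\int_0^{s}e^{-c_0\tau}\int_{\R^3}e^{-\beta|v|^2}\,|f(s-\tau,y-\tau v,\cdot)|_2\,dv\,d\tau .
\]
The inner integral is at most $C\|f\|_\infty$. Substituting $y'=y-\tau v$ and summing over unit cubes, it is also at most $C(1+\tau^{-3})\mathcal L$. Splitting the integral at $\tau=\delta$ gives
\begin{equation}\label{Theta}
\Theta\le C\delta\|f\|_\infty+C(\delta)\mathcal L .
\end{equation}

\step{Step 3: Estimate of the Boundary Flux.}
On $\gamma_+$ the interior ball gives $t_b\ge2r_0\,v\cdot n/|v|^2$. Hence
\begin{equation}\label{q}
\sqrt{2\pi}\int_{v\cdot n>0}e^{-c_0\nu t_b}\mu\,v\cdot n\,dv\le q_0<1,
\end{equation}
with $q_0$ independent of the boundary point and of $\kappa$. Insert \eqref{mild} in the definition of $z$ and use $\sm|v|\ls w^{-1}$. This gives $\sup|z|\le q_0\sup|z|+C(\Theta+\mathcal M)$, so $\sup|z|\ls\Theta+\mathcal M$.

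\step{Step 4: Synthesis.}
From \eqref{mild}, $\sup_{s,y}|f|_2\ls(\|f\|_\infty\Theta)^{1/2}+\Theta+\mathcal M$. We use the first bound of \eqref{K} for $|v|\le M$ and the second for $|v|>M$:
\[
\|f\|_\infty\ls\|Kf\|_\infty+\Theta+\mathcal M\ls\frac1M\|f\|_\infty+e^{\beta M^2}\Big((\|f\|_\infty\Theta)^{1/2}+\Theta+\mathcal M\Big).
\]
Choose $M$ large, and then $\delta$ small in \eqref{Theta}.
\end{proof}

\begin{remark}\label{R:ex}
For $\vartheta=0$, inserting \eqref{mild} in the definition of $z$ gives a fixed point equation for $z$, which is a contraction by \eqref{q}. So the problem with $\vartheta=0$ is uniquely solvable, in both the stationary and the evolutionary case. If $h=0$ and the source is $\Sigma+\Sigma'$, its solution on a time interval of length $T$ satisfies
\[
\|f\|_\infty\ls\|f(0)\|_\infty+\|\Sigma/\nu\|_\infty+(T/\kappa)\|\Sigma'\|_\infty .
\]
\end{remark}

\section{Well-Posedness of the Cell Problem}

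In this section $D=Y$, $0<\kappa\le1$, and $\rho\in\mathcal I$ is a constant. We study
\begin{equation}\label{lc}
\kappa v\cdot\nabla f+\rho Lf=\kappa S_1+\kappa^2S_2,\qquad f|_{\gamma_-}=P_\gamma f+h,\qquad\iint f\sm=0,
\end{equation}
under the conditions
\begin{equation}\label{comp}
\PP S_1=0,\qquad\iint S_2\sm=0,\qquad\int_{v\cdot n<0}h\sm\,v\cdot n\,dv=0\ \text{ on }\partial Y .
\end{equation}

\subsection{$L^2$, $L^6$ and $L^\infty$ Estimates}

\begin{theorem}\label{T:L6}
Let $\mathcal N=\|S_1\|_*+\|S_2\|_*+\kappa^{-1/2}\|h\|_\infty$. Every solution of \eqref{lc}--\eqref{comp} satisfies
\begin{gather}
\|f\|_\nu+\kappa^{-1}\|\IP f\|_\nu\ls\mathcal N,\label{c2}\\
\|f\|_\infty\ls\kappa^{-1/2}\mathcal N+\kappa\|S_1/\nu\|_\infty+\kappa^2\|S_2/\nu\|_\infty .\label{cinf}
\end{gather}
If $h=0$ and $\|S_i/\nu\|_\infty<\infty$, there is exactly one solution. We denote it by $\mathcal S_\rho(S_1,S_2)$.
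\end{theorem}

\begin{proof}
Put $\mathcal Z=\kappa^{-1}\|\IP f\|_\nu+\kappa^{-1/2}\|f^\gamma\|_{\gamma,2}$.

\step{Step 1: Energy Estimate.}
By \eqref{comp}, $h$ is orthogonal to $P_\gamma f$ on $\gamma_-$. So Green's identity gives
\begin{equation}\label{Z}
\mathcal Z^2\ls\mathcal N^2+\mathcal N\|f\|_\nu .
\end{equation}

\step{Step 2: Estimates of $\PP f$.}
Let $(q,r)=(2,2)$ or $(6,4)$. In both cases $W^{1,q'}(Y)\subset L^2(Y)$, and its traces lie in $L^{r'}(\partial Y)$. Hence \eqref{weak} gives
\[
\Big|\int_Y\langle v\Psi,\PP f\rangle\cdot\nabla\chi\Big|\ls\mathcal Y_q\|\chi\|_{W^{1,q'}},\qquad\mathcal Y_q=\mathcal Z+\mathcal N+\|\IP f\|_{L^q_yL^2_v}+\|f^\gamma\|_{\gamma,r}.
\]
We make three choices of $\chi\Psi$, summed over components, and use \eqref{mom}.
\begin{itemize}
\item The function $B\cdot\nabla\Lambda(|c|^{q-2}c)$ gives $\|c\|_{L^q}^q\ls\mathcal Y_q\|c\|_{L^q}^{q-1}$.
\item The function $A:\nabla\mathcal A^{-1}(|b|^{q-2}b)$ gives the same bound for $b$.
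\item Let $\tilde p$ be $p$ minus its mean. Let $\varphi\in W^{1,q'}_0(Y)$ have divergence $|\tilde p|^{q-2}\tilde p$ minus its mean. The function $\varphi\cdot v\sm$ gives the same bound for $\tilde p$.
\end{itemize}
These choices are admissible because the moments are bounded. The mean of $p$ equals that of $c$, since $\int a=0$. Therefore $\|\PP f\|_{L^q_yL^2_v}\ls\mathcal Y_q$. For $q=2$ this reads $\|f\|_\nu\ls\mathcal Z+\mathcal N$. Together with \eqref{Z} it gives $\mathcal Z\ls\mathcal N$ and \eqref{c2}.

\step{Step 3: Interpolation Argument.}
Since $\mathcal Z\ls\mathcal N$,
\[
\|\IP f\|_{L^6_yL^2_v}\ls\mathcal N^{1/3}\big(\kappa^{1/2}\|f\|_\infty\big)^{2/3},\qquad\|f^\gamma\|_{\gamma,4}\ls\mathcal N^{1/2}\big(\kappa^{1/2}\|f\|_\infty\big)^{1/2}.
\]
So $\|\PP f\|_{L^6_yL^2_v}\le C(\delta)\mathcal N+\delta\kappa^{1/2}\|f\|_\infty$ for any $\delta>0$. By H\"older's inequality, the last term in Theorem \ref{T:Linf} is at most
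\[
C\kappa^{-1/2}\|\PP f\|_{L^6_yL^2_v}+C\kappa^{-3/2}\|\IP f\|_2\le C(\delta)\kappa^{-1/2}\mathcal N+C\delta\|f\|_\infty .
\]
Taking $\delta$ small proves \eqref{cinf}.

\step{Step 4: Existence.}
In this step constants may depend on $\kappa$. For $\vartheta<1$ we have $\nu-\vartheta K\ge(1-\vartheta)\nu$. The energy identity and Theorem \ref{T:Linf} then give an a priori bound for the problem with $\nu-\vartheta K$ in place of $L$ and without the normalization. The bound is locally uniform in $\vartheta\in[0,1)$. By Remark \ref{R:ex} and the method of continuity, that problem has a solution $f_\vartheta$.

Integration against $\sm$ gives $\iint\nu f_\vartheta\sm=0$. Moreover $f_\vartheta$ solves the equation in \eqref{lc} with the extra source $-(1-\vartheta)\rho Kf_\vartheta$, which has zero mass. Thus \eqref{cinf} controls $f_\vartheta$ up to a multiple of $\sm$, and $\iint\nu f_\vartheta\sm=0$ controls that multiple. It follows that $f_\vartheta$ stays bounded as $\vartheta\to1$. The same estimate for differences shows that it converges in $\|\cdot\|_\infty$. Subtracting a multiple of $\sm$ from the limit gives the solution.
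\end{proof}

\subsection{Uniform Estimates}

Let $\mathcal C=C^{1,1/2}(\overline Y;L^\infty_w)$ and define
\begin{gather*}
[f]=\inf_{f^0\in\mathcal C}\Big(\|f^0\|_{\mathcal C}+\kappa^{-1/2}\|f-f^0\|_\nu\Big),\\
\|f\|_X=\|f\|_\infty+[f]+\kappa^{-1}[\IP f],\qquad\|S\|_Z=[S/\nu]+\kappa\|S/\nu\|_\infty .
\end{gather*}
For fixed $\kappa$ these norms are equivalent to $\|f\|_\infty$ and $\|S/\nu\|_\infty$, so $X$ and $Z$ are Banach spaces. The point is that the following bounds are uniform in $\kappa$.

\begin{lemma}\label{L:alg}
We have $\|\Gamma(f,g)\|_Z\ls\|f\|_X\|g\|_X$ and
\[
\kappa^{-1}\|Lf\|_Z+\|v_if\|_Z+\|f\|_Z+\kappa^{-1}\|\IP f\|_\nu\ls\|f\|_X .
\]
\end{lemma}

\begin{proof}
Choose $f^0,g^0$ nearly optimal for $[f]$ and $[g]$. By \eqref{Gam}, $\Gamma(f^0,g^0)/\nu$ is bounded in $\mathcal C$, and
\[
\|\Gamma(f,g)-\Gamma(f^0,g^0)\|_*\ls\|f-f^0\|_\nu\|g\|_\infty+\|f^0\|_\infty\|g-g^0\|_\nu\ls\kappa^{1/2}\|f\|_X\|g\|_X .
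\]
The sup norm part follows from \eqref{Gam} as well. For the second line, $\nu^{-1}L$, $\nu^{-1}v_i$ and $\nu^{-1}$ are bounded for $|\cdot|_\infty$ and $|\cdot|_\nu$, and hence for $[\,\cdot\,]$. Finally, $Lf=L\IP f$ and $\|\cdot\|_\nu\ls[\,\cdot\,]$.
\end{proof}

When $S_i/\nu\in\mathcal C$, consider the Stokes--Fourier system in $Y$,
\begin{equation}\label{SF}
\left\{\begin{array}{l}
-\gamma_1\Delta m+\rho\nabla\Pi=\rho\langle v\sm,S_2\rangle-\dv\langle\hat A,S_1\rangle,\qquad\dv m=0,\\[1mm]
-\gamma_2\Delta\theta=\rho\big\langle\frac{|v|^2-5}2\sm,S_2\big\rangle-\dv\langle\hat B,S_1\rangle,\qquad m=0,\ \theta=0\ \text{ on }\partial Y,
\end{array}\right.
\end{equation}
with $\int\Pi=0$. Put $U=\big(m\cdot v+\theta\frac{|v|^2-5}2+\bar\theta\big)\sm$, where $\bar\theta$ is the mean of $\theta$.

\begin{theorem}\label{T:unif}
If $S_1,S_2$ satisfy \eqref{comp}, then
\begin{equation}\label{XZ}
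\|\mathcal S_\rho(S_1,S_2)\|_X\ls\|S_1\|_Z+\|S_2\|_Z .
\end{equation}
If in addition $S_i/\nu\in\mathcal C$, then
\begin{equation}\label{approx}
\|\mathcal S_\rho(S_1,S_2)-U\|_\nu\ls\kappa^{1/2}\big(\|S_1/\nu\|_{\mathcal C}+\|S_2/\nu\|_{\mathcal C}\big).
\end{equation}
\end{theorem}

\begin{proof}
Write $f=\mathcal S_\rho(S_1,S_2)$.

\step{Step 1: Rough Sources.}
Suppose that $\|S_i\|_*\le\kappa^{1/2}$ and $\|S_i/\nu\|_\infty\le\kappa^{-1}$. Theorem \ref{T:L6} gives
\begin{equation}\label{rough}
\|f\|_\infty\ls1,\qquad\|f\|_\nu\ls\kappa^{1/2},\qquad\|\IP f\|_\nu\ls\kappa^{3/2}.
\end{equation}
Choosing $f^0=0$ in both brackets, we find $\|f\|_X\ls1$.

\step{Step 2: Smooth Sources.}
Suppose that $\|S_i/\nu\|_{\mathcal C}\le1$. Let $\Delta\psi=\langle\sm,S_2\rangle$ with $\partial_n\psi=0$ and $\int\psi=0$; this is solvable by \eqref{comp}. By Schauder estimates, $m,\theta,\psi$ are bounded in $C^{2,1/2}$ and $\Pi$ is bounded in $C^{1,1/2}$. Since $\dv m=0$, the function $v\cdot\nabla U=A:\nabla m+B\cdot\nabla\theta$ is orthogonal to $\ker L$. Define
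\[
U_1=\rho^{-1}L^{-1}(S_1-v\cdot\nabla U)+(\Pi+\nabla\psi\cdot v)\sm .
\]
Then $\|U\|_{\mathcal C}+\|U_1\|_{\mathcal C}\ls1$ by Lemma \ref{L:coll}, and both functions have zero total mass. By \eqref{visc} and \eqref{mom}, the moments of $v\cdot\nabla U_1$ against $\sm$, $v\sm$ and $\frac{|v|^2-5}2\sm$ are
\[
\Delta\psi,\qquad\nabla\Pi+\rho^{-1}\big(\dv\langle\hat A,S_1\rangle-\gamma_1\Delta m\big),\qquad\rho^{-1}\big(\dv\langle\hat B,S_1\rangle-\gamma_2\Delta\theta\big).
\]
So $\PP(v\cdot\nabla U_1)=\PP S_2$. Consequently $f-U-\kappa U_1$ solves \eqref{lc} with data
\[
S_1'=\kappa(S_2-v\cdot\nabla U_1),\qquad S_2'=0,\qquad h=-\kappa(U_1-P_\gamma U_1).
\]
Here we used $U=\bar\theta\sm$ on $\partial Y$. The last condition in \eqref{comp} holds because $\langle(v\cdot n)\sm,U_1\rangle=\partial_n\psi=0$. For these data $\mathcal N\ls\kappa^{1/2}$, so $f-U-\kappa U_1$ satisfies \eqref{rough}. This proves \eqref{approx}. Since $\IP U=0$, it also proves $\|f\|_X\ls1$.

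\step{Step 3: Synthesis.}
Let $\|S_1\|_Z+\|S_2\|_Z\le1$. By the definition of $[\,\cdot\,]$, each $S_i$ is the sum of a smooth and a rough source as above, up to a constant factor. Apply $\IP$ to both parts of $S_1$, and subtract from each part of $S_2$ the multiple of $\sm$ that carries its total mass. The bounds are preserved, and each part now satisfies \eqref{comp}. Linearity gives \eqref{XZ}.
\end{proof}

\subsection{Nonlinear Cell Problem}

\begin{theorem}\label{T:cell}
There is $\zeta_0>0$ such that the following holds for $\rho\in\mathcal I$, $\eta\in[0,1]$ and $\eta|\xi|\le\zeta_0$. The problem \eqref{cell} has a unique solution with $\|G\|_X\le C|\xi|$, and \eqref{NS} has a unique solution with $\|u\|_{C^{2,1/2}}\le C|\xi|$. For $0\le\kappa\le1$ we can write
\[
G_{\kappa,\eta}=\mathsf G_\kappa(\rho,\eta\xi)\,\xi,\qquad J_{\kappa,\eta}=-\mathsf M_\kappa(\rho,\eta\xi)\,\xi .
\]
Every derivative of $\mathsf M_\kappa$ is bounded uniformly in $\kappa$. The same holds for $\mathsf G_\kappa$ with values in $X$, or in $\mathcal C$ if $\kappa=0$. Moreover,
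\begin{equation}\label{cellb}
\|G_{\kappa,\eta}-G_{0,\eta}\|_\nu\ls\kappa^{1/2}|\xi|,\qquad\xi\cdot\mathsf M_\kappa(\rho,0)\xi\ge c_0|\xi|^2 .
\end{equation}
\end{theorem}

\begin{proof}
\step{Step 1: Existence and Parameter Dependence.}
The problem \eqref{cell} reads $G=\mathcal S_\rho(\eta\Gamma(G,G),-\xi\cdot v\sm)$. By Lemma \ref{L:alg} and \eqref{XZ}, the right side is a contraction of the ball of radius $C|\xi|$ in $X$ when $\eta|\xi|$ is small. Next,
\[
\mathcal S_{\rho'}=\mathcal S_\rho+(\rho-\rho')\,\mathcal S_\rho\big(\kappa^{-1}L\mathcal S_{\rho'},0\big),
\]
and $\kappa^{-1}L:X\to Z$ is uniformly bounded. So $\rho\mapsto\mathcal S_\rho$ is smooth, with uniformly bounded derivatives. By the implicit function theorem, the same is true of $G_{\kappa,1}(\rho,\zeta)$ for $|\zeta|\le\zeta_0$. Since $\eta G_{\kappa,\eta}(\rho,\xi)=G_{\kappa,1}(\rho,\eta\xi)$, we may take
\[
\mathsf G_\kappa(\rho,\zeta)=\int_0^1\partial_\zeta G_{\kappa,1}(\rho,\tau\zeta)\,d\tau .
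\]
The same argument, with Schauder estimates in place of \eqref{XZ}, applies to \eqref{NS}.

\step{Step 2: Fluid Limit.}
Let $U=G_{0,\eta}$ and $m=\rho u$. By Lemma \ref{L:coll},
\[
\langle\hat A,\Gamma(U,U)\rangle=m\otimes m-\tfrac13|m|^2\mathrm{Id},\qquad\langle\hat B,\Gamma(U,U)\rangle=0 .
\]
So $(m,\theta)=(\rho u,0)$ solves \eqref{SF} for $S_1=\eta\Gamma(U,U)$ and $S_2=-\xi\cdot v\sm$. By \eqref{approx}, $\tilde G=\mathcal S_\rho(S_1,S_2)$ satisfies $\|\tilde G-U\|_\nu\ls\kappa^{1/2}|\xi|$. Also $G-\tilde G=\mathcal S_\rho(\eta\Gamma(G+U,G-U),0)$, so \eqref{c2} and \eqref{Gam} give $\|G-\tilde G\|_\nu\ls\zeta_0\|G-U\|_\nu$. For small $\zeta_0$ this proves the first bound in \eqref{cellb}.

\step{Step 3: Ellipticity.}
Let $\eta=0$ and $\kappa>0$. The energy identity gives $\kappa^2\xi\cdot\mathsf M_\kappa\xi\ge c_0\|\IP G\|_\nu^2$. Since $\omega$ is connected, it contains a path from a point $y_0$ to $y_0+e_j$. This path projects to a loop in $Y$. Mollifying the tangent vector measure of the loop gives a divergence-free $\varphi_j\in C_c^\infty(Y)$ with $\int\varphi_j=e_j$. Testing \eqref{cell} with $\varphi_j\cdot v\sm$ yields
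\[
\kappa\xi_j=\int_Y\langle A,G\rangle:\nabla\varphi_j,\qquad\text{so}\qquad\kappa|\xi|\ls\|\IP G\|_\nu .
\]
This proves the second bound in \eqref{cellb}. The case $\kappa=0$ follows from Step 2 by letting $\kappa\to0$.
\end{proof}

\section{Regularity of the Expansion}

For a Banach space $V$, let $\mathcal E(V)$ be the class of families $h\in C^\infty([0,\infty)\times\T^3;V)$ such that $h$ and each of its derivatives are bounded by $Ce^{-\lambda t}$. Here $C$ and $\lambda>0$ may depend on the derivative, but not on $\kappa$ or $\eta$. By interpolation, a scalar family belongs to $\mathcal E(\R)$ if all its derivatives are uniformly bounded and its $L^2$ norm decays exponentially, uniformly in $\kappa$ and $\eta$.

\subsection{Estimates of the Density}

We use the following classical result \cite[Chapter V, \S\S1, 3, 8]{LSU}. Let $\mathsf a(r,\xi)$ be smooth, with
\begin{equation}\label{struct}
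\zeta\cdot\partial_\xi\mathsf a\,\zeta\ge c_0|\zeta|^2,\qquad|\partial_\xi\mathsf a|\le C,\qquad|\mathsf a|+|\partial_r\mathsf a|\le C|\xi| .
\end{equation}
Then $|Y|\partial_t\rho=\dv\mathsf a(\rho,\nabla\rho)$ has a unique global smooth periodic solution with datum $\rho_\ini$. It stays between the extreme values of $\rho_\ini$. The sup norm and a H\"older norm of $\nabla\rho$ are bounded for all time in terms of $c_0$, $C$, $|Y|$ and $\rho_\ini$.

\begin{theorem}\label{T:rho}
For small $\eta_0$, all $\kappa\in[0,1]$ and all $\eta\in[0,\eta_0]$, the equation \eqref{filt} has a global solution with $\rho_{\kappa,\eta}-\int_{\T^3}\rho_\ini\in\mathcal E(\R)$. It satisfies $|\nabla\rho_{\kappa,\eta}|\le M_1$ for a constant $M_1$, and $-J_{\kappa,\eta}$ satisfies \eqref{struct} on $\mathcal I\times\{|\xi|\le M_1\}$.
\end{theorem}

\begin{proof}
Let $\chi$ be a cutoff equal to $1$ on the unit ball and supported in the ball of radius $2$. Let $\varsigma:\R\to\mathcal I$ be smooth with bounded derivatives and equal to the identity on the range of $\rho_\ini$. For $2\zeta_1\le\zeta_0$ put
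\[
\mathsf a(r,\xi)=\mathsf M_\kappa\big(\varsigma(r),\chi(\eta\xi/\zeta_1)\eta\xi\big)\xi .
\]
Then $\partial_\xi\mathsf a=\mathsf M_\kappa(\varsigma(r),0)+O(\zeta_1)$. For a small fixed $\zeta_1$, Theorem \ref{T:cell} gives \eqref{struct} uniformly in $\kappa,\eta\in[0,1]$. So the corresponding solution satisfies $|\nabla\rho|\le M_1$ with $M_1$ independent of $\kappa$ and $\eta$. If $\eta_0M_1\le\zeta_1$, both truncations are inactive and $\rho$ solves \eqref{filt}. The same computation gives \eqref{struct} for $-J_{\kappa,\eta}$ on the stated set. Schauder estimates on unit time intervals bound all derivatives of $\rho$. Finally, the energy identity and the Poincar\'e inequality give exponential decay of $\rho-\int\rho_\ini$ in $L^2$.
\end{proof}

\subsection{Estimates of Higher-Order Terms}\label{S:two}

\begin{theorem}\label{T:exp}
For small $\eta_0$ and $0<\kappa\le1$, the construction of Section 3 yields $g_k\in\mathcal E(X)$ for $k\ge0$ and $\rho_k\in\mathcal E(\R)$ for $k\ge1$. With $(\rho,g)=(\rho^a,g^a)$, the left side of \eqref{two} equals $\sigma^{13}E$, where $E/\nu$ belongs to $\mathcal E$ for the norm $\|\cdot\|_\infty$.
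\end{theorem}

\begin{proof}
Theorems \ref{T:cell} and \ref{T:rho} give $g_0\in\mathcal E(X)$. They also show that $\partial_\rho G$ and $\partial_\rho J$, evaluated at $(\rho_0,\nabla\rho_0)$, belong to $\mathcal E$, while $\partial_\xi G$ and $\partial_\xi J$ have bounded derivatives. For small $\eta_0$, the left side of \eqref{hier} is inverted by
\[
\mathcal R=\big(1-2\eta\,\mathcal S_{\rho_0}(\Gamma(g_0,\cdot),0)\big)^{-1}\mathcal S_{\rho_0}.
\]
This operator and all its derivatives in $(t,x)$ are uniformly bounded from sources in $Z\times Z$ satisfying \eqref{comp} to $X$.

Assume the claim and \eqref{solv} for the terms of index less than $k$. By Lemma \ref{L:alg}, $S_{1,k}$ and $S_{2,k}$ belong to $\mathcal E(Z)$, and they satisfy \eqref{comp}. So $\hat g_k=\mathcal R(S_{1,k},S_{2,k})\in\mathcal E(X)$. The linear equation \eqref{rk} is uniformly parabolic with smooth bounded coefficients. Its solution has mean zero and satisfies
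\[
\frac d{dt}\|\rho_k\|_2^2+c_0\|\rho_k\|_2^2\le Ce^{-\lambda t}\big(\|\rho_k\|_2^2+1\big).
\]
Thus $\|\rho_k\|_2$ decays exponentially, and linear parabolic regularity gives $\rho_k\in\mathcal E(\R)$. Then \eqref{gk} gives $g_k\in\mathcal E(X)$, which closes the induction.

In \eqref{two}, all powers of $\sigma$ up to twelve cancel. Each remaining term contains a factor $g_i$ or $\partial_t\rho_{12}$, and is estimated by \eqref{K} and \eqref{Gam}.
\end{proof}

The correctors are only bounded in $y$, so we define their values at $y=x/\e$ by Fourier series. If $h=\sum_{l\in\Z^3}\hat h_l(t,y,v)e^{2\pi il\cdot x}$, we put $h^\e=\sum\hat h_l(t,y,v)e^{2\pi i\e l\cdot y}$ on $D=\omega/\e^{-1}\Z^3$. For every cell $C_k$,
\begin{equation}\label{four}
\|h^\e\|_\infty\le\sum_l\|\hat h_l\|_\infty,\qquad\|\nu^{1/2}h^\e\|_{L^2(C_k\times\R^3)}\le\sum_l\|\hat h_l\|_\nu .
\end{equation}
By \eqref{cell} and \eqref{hier}, the Fourier coefficients of $g_k$ and of $\nu^{-1}v\cdot\nabla_yg_k$ decay rapidly. Hence the chain rule holds for $g_k^\e$, and $g_k^\e$ satisfies the boundary condition. We drop the superscript $\e$ from now on. Theorem \ref{T:exp}, Lemma \ref{L:alg} and \eqref{four} give
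\begin{equation}\label{ga}
\|g^a\|_\infty+\|E/\nu\|_\infty+\kappa^{-1}\sup_k\|\nu^{-1/2}Lg^a\|_{L^2(C_k\times\R^3)}\ls e^{-\lambda t}.
\end{equation}

\section{Hydrodynamic Limits}

\begin{proof}[Proof of Theorem \ref{T1}]
We apply Sections 5 and 6 with the larger exponent $\beta_*$ defined by $\frac14-\beta_*=\frac1{20}(\frac14-\beta)$. All the resulting bounds then hold for $\beta$ as well. Since $\eta\le1$ and $\kappa\le1$,
\[
\kappa\ge\e^{1/2},\qquad\e\le\sigma\le\e^{1/2}.
\]
In particular $\rho^a$ takes values in $\mathcal I$ for small $\e$.

\step{Step 1: Remainder Definitions.}
Let $y=x/\e\in D$, $s=t/(\kappa\sigma^2)$ and $F=F^a+\sm R$. Then $R$ solves \eqref{lin} with $\rho=\rho^a$, $h=0$ and
\[
\Sigma=2\sigma\Gamma(g^a,R)+\Gamma(R,R)-\sigma^{14}E .
\]
Since $|D|\le\e^{-3}$, the assumption \eqref{data} gives $\|R(0)\|_2\ls\e^{7/2}$. In Steps 2 and 3 we assume that $R$ exists on a time interval starting at zero, and that $\|R\|_\infty\le\sigma$ there.

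\step{Step 2: $L^2$ Estimates of $R$.}
Put $R'=R-\bar a\sm$, with $\bar a$ as in Theorem \ref{T:L2}. Because $\Gamma(\sm,\sm)=0$,
\[
2\Gamma(g^a,R)=2\Gamma(g^a,R')-\bar a\,Lg^a,\qquad\Gamma(R,R)=\Gamma(R+\bar a\sm,R').
\]
The function $\bar a$ is constant on each cell, so \eqref{ga} gives $\|\bar aLg^a\|_*\ls\kappa e^{-\lambda t}\|R\|_2$. Using \eqref{Gam} and $\sigma=\kappa\eta$, we obtain
\[
\frac1\kappa\|\Sigma\|_*^2\ls\eta^2\kappa\|R'\|_\nu^2+e^{-2\lambda t}\Big(\kappa\sigma^2\|R\|_2^2+\frac{\sigma^{28}}{\kappa\e^3}\Big),\qquad\|\PP\Sigma\|_2\ls\sigma^{14}\e^{-3/2}e^{-\lambda t}.
\]
For small $\eta_0$, the first term is absorbed by the dissipation in Theorem \ref{T:L2}. We have $\frac d{ds}=\kappa\sigma^2\frac d{dt}$ and $\kappa^{-2}\sigma^{12}\e^{-3/2}\le\e^{7/2}$. Therefore
\[
\frac{d\mathcal H}{dt}\ls e^{-\lambda t}\big(\mathcal H+\e^7\big).
\]
Gronwall's lemma gives $\|R\|_2\ls\e^{7/2}$, with a constant independent of the interval.

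\step{Step 3: $L^\infty$ Estimates of $R$.}
By \eqref{Gam}, $\|\Sigma/\nu\|_\infty\ls\sigma\|R\|_\infty+\sigma^{14}$. Theorem \ref{T:Linf} then gives, for small $\e$,
\begin{equation}\label{R}
\|R\|_\infty\ls\e^5+\sigma^{14}+\kappa^{-3/2}\e^{7/2}\ls\e^{11/4}.
\end{equation}

\step{Step 4: Global Existence.}
Apply Remark \ref{R:ex} with $\Sigma'=\rho^aKR$ on an $s$-interval of length $c_0\kappa$. By \eqref{Gam}, the resulting map is a contraction on small balls for $\|\cdot\|_\infty$. This gives the uniqueness statement. It also shows that a datum of size at most $\e^{5/2}$ produces, on such an interval, a solution of size at most $C\e^{5/2}\le\sigma$. Then \eqref{R} applies from time zero and restores the bound $\e^{5/2}$. By induction the solution is global and satisfies \eqref{R}. Since $\e^{11/4}\le\sigma^2$,
\[
\big\|\mu^{-1/2}\big(F-(\rho_0+\sigma\rho_1)\mu\big)-\sigma g_0\big\|_\infty\ls\sigma^2,
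\]
and \eqref{main} follows.

\step{Step 5: Positivity.}
We estimate the negative part directly, an idea that goes back to Arkeryd and Nouri \cite{AN}. We know that $F=\rho^a\mu+\sm f$ with $\|f\|_\infty\ls\sigma$. Hence $F>0$ for $|v|\le M_\e$, where $M_\e\to\infty$. For the same reason, the outgoing flux at the wall is positive and the loss frequency of $F$ is at least $c_0\nu$.

Let $\phi=F^-/\sm$, so that $\|\phi\|_\infty<\infty$. By \eqref{K} and \eqref{Gam},
\[
-\frac{w}{\sm}Q_+(F,F)\le\frac w\sm\Big(Q_+(|F|,F^-)+Q_+(F^-,|F|)\Big)\ls(1+\sigma\nu)\|\phi\|_\infty .
\]
The initial and incoming values of $F$ are non-negative. Integration along characteristics thus gives $w\phi\ls(\nu^{-1}+\sigma)\|\phi\|_\infty$. As $\phi$ vanishes for $|v|\le M_\e$, we get $\|\phi\|_\infty\ls(M_\e^{-1}+\sigma)\|\phi\|_\infty$. So $\phi=0$ for small $\e$.

\step{Step 6: Admissible Data.}
Where $F^a(0)<0$, the bound on $g^a$ with exponent $\beta_*$ forces $e^{-(1/4-\beta_*)|v|^2}\ls\sigma$. At such points,
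\[
w\mu^{-1/2}|F^a(0)|\ls\sigma e^{-(\beta_*-\beta)|v|^2}\ls\sigma^{20}\le\e^{10}.
\]
Hence $F_\ini=\max(F^a(0),0)$ satisfies \eqref{data} for small $\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\tau=\kappa^{1/2}+|\eta-\eta'|$ and $d=\rho-\rho'$. By Theorem \ref{T:cell},
\[
\big|J_{\kappa,\eta}(\rho,\nabla\rho')-J_{0,\eta'}(\rho',\nabla\rho')\big|\ls|\nabla\rho'|\,(|d|+\tau).
\]
Subtract the two equations \eqref{filt} and multiply by $d$. The monotonicity in \eqref{struct} and the decay of $\nabla\rho'$ give
\[
\frac d{dt}\|d\|_2^2\ls e^{-\lambda t}\big(\|d\|_2^2+\tau^2\big).
\]
So $\|d\|_2\ls\tau$ for all time. All derivatives of $d$ are bounded, hence $\|d\|_{C^1}\le C(\delta)\tau^{1-\delta/2}$.

Now let $h=G_{\kappa,\eta}(\rho,\nabla\rho)-G_{0,\eta'}(\rho',\nabla\rho')$. By Theorem \ref{T:cell}, $\|h\|_\nu\le C(\delta)\tau^{1-\delta/2}$ at every $(t,x)$, and all $x$-derivatives of $h$ are bounded in $\|\cdot\|_\nu$. Thus
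\[
\|\hat h_l\|_\nu\le\min\big(C(\delta)\tau^{1-\delta/2},\,C(k)(1+|l|)^{-k}\big)\quad\text{for every }k,
\]
and $\sum_l\|\hat h_l\|_\nu\le C(\delta)\tau^{1-\delta}$. We sum \eqref{four} over the $\e^{-3}$ cells and return to the variable $x$. The claim then follows from \eqref{main} and $\sigma\le\kappa\le\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $u$ solve \eqref{NS}, and let $u^S$ be the solution for $\eta=0$. Test the equation for $u$ with $u$, and the equation for $u^S$ with both $u$ and $u^S$. This gives
\[
-\xi\cdot J_{0,\eta}=\rho\gamma_1\|\nabla u\|_2^2,\qquad\xi\cdot\big(J_{0,\eta}-J_{0,0}\big)=\rho\gamma_1\|\nabla(u-u^S)\|_2^2 .
\]
It remains to exclude $u=u^S$. Suppose that this holds. Then $u\cdot\nabla u$ is a gradient.

By uniqueness for the Stokes system, $u$ does not depend on $y_3$, and $u_\perp=(u_1,u_2)$ is the planar Stokes flow driven by $-(\xi_1,\xi_2)$. It is not zero, by \eqref{cellb}. Its vorticity $\varpi=\partial_1u_2-\partial_2u_1$ is harmonic. Since $u\cdot\nabla u$ is a gradient, $u_\perp\cdot\nabla\varpi=0$.

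On $\partial O$ we have $u_\perp=0$ and $\partial_nu_\perp=\varpi\,\mathbf t$ for a unit tangent $\mathbf t$. The normal derivative of $u_\perp\cdot\nabla\varpi=0$ therefore reads $\varpi\,\partial_{\mathbf t}\varpi=0$. So $\varpi$ is constant on the connected curve $\partial O$, and by the maximum principle it is constant everywhere. The no-slip condition gives $\int\varpi=0$. Hence $\|\nabla u_\perp\|_2=\|\varpi\|_2=0$ and $u_\perp=0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II}, Comm. Pure Appl. Math. 17 (1964).

\bibitem{Al} G. Allaire, \emph{Homogenization of the Stokes flow in a connected porous medium}, Asymptotic Anal. 2 (1989).

\bibitem{AN} L. Arkeryd and A. Nouri, \emph{On a Taylor--Couette type bifurcation for the stationary nonlinear Boltzmann equation}, J. Stat. Phys. 124 (2006).

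\bibitem{BDG} C. Bardos, L. Dumas and F. Golse, \emph{Diffusion approximation for billiards with totally accommodating scatterers}, J. Stat. Phys. 86 (1997).

\bibitem{BGL} C. Bardos, F. Golse and C. D. Levermore, \emph{Fluid dynamic limits of kinetic equations I}, J. Stat. Phys. 63 (1991).

\bibitem{BCG} E. Bernard, E. Caglioti and F. Golse, \emph{Homogenization of the linear Boltzmann equation in a domain with a periodic distribution of holes}, SIAM J. Math. Anal. 42 (2010).

\bibitem{BCMT} A. Bernou, K. Carrapatoso, S. Mischler and I. Tristani, \emph{Hypocoercivity for kinetic linear equations in bounded domains with general Maxwell boundary condition}, Ann. Inst. H. Poincar\'e C 40 (2023).

\bibitem{Ca} R. E. Caflisch, \emph{The fluid dynamic limit of the nonlinear Boltzmann equation}, Comm. Pure Appl. Math. 33 (1980).

\bibitem{CD} P. Charrier and B. Dubroca, \emph{Asymptotic transport models for heat and mass transfer in reactive porous media}, C. R. Acad. Sci. Paris, Ser. I 336 (2003), 537--542.

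\bibitem{EGKM1} R. Esposito, Y. Guo, C. Kim and R. Marra, \emph{Non-isothermal boundary in the Boltzmann theory and Fourier law}, Comm. Math. Phys. 323 (2013).

\bibitem{EGKM2} R. Esposito, Y. Guo, C. Kim and R. Marra, \emph{Stationary solutions to the Boltzmann equation in the hydrodynamic limit}, Ann. PDE 4 (2018).

\bibitem{GBNN} M. Gahn, K. Bhandari, \v S. Ne\v casov\'a and M. Neuss-Radu, \emph{Homogenization of the compressible Navier--Stokes equations via two-scale convergence in perforated domains}, arXiv:2606.19872.

\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer, 2011.

\bibitem{Gl} R. T. Glassey, \emph{The Cauchy Problem in Kinetic Theory}, SIAM, 1996.

\bibitem{GPS} F. Golse, B. Perthame and C. Sulem, \emph{On a boundary layer problem for the nonlinear Boltzmann equation}, Arch. Ration. Mech. Anal. 103 (1988).

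\bibitem{Guo} Y. Guo, \emph{Decay and continuity of the Boltzmann equation in bounded domains}, Arch. Ration. Mech. Anal. 197 (2010).

\bibitem{GW} Y. Guo and L. Wu, \emph{Geometric correction in diffusive limit of neutron transport equation in 2D convex domains}, Arch. Ration. Mech. Anal. 226 (2017).

\bibitem{HNO} R. M. H\"ofer, \v S. Ne\v casov\'a and F. Oschmann, \emph{Quantitative homogenization of the compressible Navier--Stokes equations towards Darcy's law}, Ann. Inst. H. Poincar\'e C 43 (2026); arXiv:2403.12616.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, AMS, 1968.

\bibitem{MM} E. Maru\v si\'c-Paloka and A. Mikeli\'c, \emph{The derivation of a nonlinear filtration law including the inertia effects via homogenization}, Nonlinear Anal. 42 (2000).

\bibitem{Ma} N. Masmoudi, \emph{Homogenization of the compressible Navier--Stokes equations in a porous medium}, ESAIM Control Optim. Calc. Var. 8 (2002), 885--906.

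\bibitem{MA} C. C. Mei and J.-L. Auriault, \emph{The effect of weak inertia on flow through a porous medium}, J. Fluid Mech. 222 (1991).

\bibitem{SP} E. S\'anchez-Palencia, \emph{Non-Homogeneous Media and Vibration Theory}, with an appendix by L. Tartar, Lecture Notes in Physics 127, Springer, 1980.

\bibitem{Wu} L. Wu, \emph{Boundary layer of Boltzmann equation in 2D convex domains}, arXiv:1805.07771.

\bibitem{WO} L. Wu and Z. Ouyang, \emph{Asymptotic analysis of Boltzmann equation in bounded domains}, arXiv:2008.10507.

\end{thebibliography}

\end{document}
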